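\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{A $\frac{29}{22}$ bound on the integrality gap\\ for Graphic 2-Edge-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Finding a 2-edge-connected spanning subgraph with the fewest edges is a basic problem of network design. Its standard linear relaxation is the Held-Karp relaxation of graphic TSP. Approximation factors for the problem have recently dropped below $\frac54$, but the best upper bound on the integrality gap has remained the $\frac43$ proved by Seb\H{o} and Vygen in 2012. We show that the gap is at most $\frac{29}{22}<1.319$, and that a subgraph within this bound can be found in polynomial time. The proof uses ear decompositions, with an accounting scheme resembling the one that Mucha used for graphic TSP.
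\vspace{0.3cm}

\noindent {\bf Subject Classification:} approximation algorithms, network design, integrality gap
\end{abstract}

\section{Introduction and related work}

In the 2-Edge-Connected Spanning Subgraph problem (2ECSS) the input is an unweighted 2-edge-connected graph, and we want to keep as few edges as possible while preserving 2-edge-connectivity. The problem relaxes graphic TSP by dropping the requirement that degrees be even. The two problems have the same linear relaxation, which asks for a total value of at least 2 across every cut.

Khuller and Vishkin~\cite{kv} gave a $\frac32$-approximation for 2ECSS. Cheriyan, Seb\H{o} and Szigeti~\cite{css} improved this to $\frac{17}{12}$, and Seb\H{o} and Vygen~\cite{sv} to $\frac43$. The last two results hold relative to the relaxation. Later algorithms~\cite{ggj,bosch,hll} reach $\frac54$ and slightly less, but they are analysed against the integer optimum and do not bound the integrality gap. The gap is known to lie between $\frac87$~\cite{bfs} and $\frac43$~\cite{sv}; see~\cite{di} for a recent account. For subcubic graphs it is at most $\frac54$~\cite{bfs}, and a conjecture of Alexander, Boyd and Elliott-Magwood~\cite{abe} would give $\frac65$ for all graphs.

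For graphic TSP, the gap has been lowered by M\"omke and Svensson~\cite{ms}, Mucha~\cite{mucha}, Seb\H{o} and Vygen~\cite{sv}, and most recently Gupta, Sohrabi and Tun\c{c}el~\cite{gst}. Every tour yields a solution of 2ECSS. However, the gap for graphic TSP is at least $\frac43$, so no bound on tours can by itself take 2ECSS below this value.

\subsection{Our results}

We prove that the integrality gap of 2ECSS is at most $\frac{29}{22}$. To our knowledge this is the first bound below $\frac43$ for general graphs. It shows that on graphic instances the Held-Karp relaxation has a strictly smaller gap for 2-edge-connectivity than for TSP. We do not determine the exact gap, and we do not improve the approximation factor relative to the integer optimum.

The analysis resembles that of Mucha~\cite{mucha}, who splits the cost of the M\"omke-Svensson circulation into a core and a correction. He bounds the core by one linear inequality, checked for each item of a two-dimensional knapsack, and charges the correction to the excess of the LP value over $n$. Our accounting has a similar shape, with ears in place of the circulation. The two dimensions are the number of ears and the cost of correcting parities along them. The vertices outside the core are used to make core edges removable, and each failure to do so is charged to the excess of the LP value.

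The combinatorial framework comes from~\cite{css,sv}. This includes Frank's lower bound, the two solutions that we compare, and the rerouting of short ears by Rado's theorem. The bottleneck in~\cite{sv} is caused by ears of length five. What is new here is that such ears can be paid for by longer ones, or else confined to components whose structure we describe using the Gallai-Edmonds decomposition. Traub and Vygen~\cite{tv} handle ears of length four in a similar spirit for $s$-$t$-tours, and we borrow the word ``blocked'' from them. Our first reduction rule is an LP version of the contractible subgraphs of~\cite{ggj}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the known results that we need and reduces the factor-critical case to graphs without two small configurations. In Section~\ref{sec:core} we build the core and bound its cost. Section~\ref{sec:rest} treats the rest of the graph. In Section~\ref{sec:appl} we pass from factor-critical graphs to arbitrary ones.

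\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a connected simple graph with $n$ vertices. For $Z\subseteq V$, let $N(Z)$ be the set of vertices outside $Z$ with a neighbour in $Z$. We call $Z$ \emph{matchable} if $G[Z]$ has a perfect matching. After a contraction we discard loops and parallel edges, except when speaking of the edge-connectivity of a solution.

\paragraph{The Relaxation.}
A \emph{solution} is a 2-edge-connected spanning multigraph made of copies of edges of $G$, and $\OPT(G)$ is the least number of edges in a solution. Allowing copies is only a convenience. In a 2-edge-connected input graph, a second copy of an edge can always be deleted or exchanged for an unused edge~\cite{sv}. Let
\[ \LP(G)=\min\{x(E) : x\ge 0,\ x(\delta(S))\ge 2 \text{ for } \emptyset\ne S\subsetneq V\}, \]
and let $\Delta=\LP(G)-(n-1)$. Adding the constraints $x_e\le 1$ cannot decrease the value, so our bound also holds for that version of the relaxation. Both $\OPT$ and $\LP$ are additive over the blocks of $G$~\cite{sv}. Summing cut constraints gives the following.

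\begin{fact}
\label{fact:lp}
Let $x$ be feasible. For $\emptyset\ne Z\subsetneq V$, the edges with at least one end in $Z$ have total value at least $|Z|+1$. For a partition of $V$ into $p$ classes, the edges between the classes have total value at least $p-1$.
\end{fact}

\paragraph{Ears, Matchings and Forests.}
An \emph{ear} of a set $K\subseteq V$ is a path or a cycle $P=v_0v_1\ldots v_\ell$ whose \emph{ends} $v_0,v_\ell$ lie in $K$ and whose \emph{interior} $P^\circ=\{v_1,\ldots,v_{\ell-1}\}$ avoids $K$. We call it an $\ell$-ear. It is \emph{open} if $v_0\ne v_\ell$ and \emph{closed} otherwise. It is \emph{odd} or \emph{even} according to its length $\ell$, and \emph{long} if $\ell\ge7$. An \emph{ear decomposition} builds a graph from a single vertex by adding ears. A \emph{$T$-join} is an edge set whose odd-degree vertices are exactly those of $T$.

\begin{theorem}[Frank~\cite{frank}; see~\cite{css,sv}]
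\label{thm:frank}
For a 2-edge-connected graph $G$ one can find in polynomial time an ear decomposition whose number $\varphi$ of even ears satisfies $n-1+\varphi\le\LP(G)$. If a graph on $p$ vertices has an ear decomposition with only odd ears, then for every vertex set $T$ of even size it has a $T$-join with at most $\frac{p-1}{2}$ edges.
\end{theorem}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

\begin{theorem}[see~\cite{lp}]
\label{thm:matching}
\leavevmode
\begin{enumerate}
\item (Lov\'asz) A graph is factor-critical if and only if it has an ear decomposition with only odd ears.
\item (Gallai) A connected graph in which each vertex is missed by some maximum matching is factor-critical.
\item (Gallai, Edmonds) A graph $\Gamma$ with $j$ vertices and matching number $\nu$ has a vertex set $A$ with the following properties. The even components of $\Gamma-A$ have perfect matchings. The odd components are factor-critical, and there are $|A|+j-2\nu$ of them. Every nonempty $A'\subseteq A$ is adjacent to more than $|A'|$ odd components.
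\end{enumerate}
\end{theorem}

\begin{theorem}[Rado; see~\cite{schrijver}]
\label{thm:rado}
Let $L_1,\ldots,L_m$ be sets of edges on a common vertex set, and let $r(I)$ be the size of a largest forest in $\bigcup_{i\in I}L_i$. The size of a largest forest whose edges represent distinct sets $L_i$ is the minimum of $m-|I|+r(I)$ over $I\subseteq\{1,\ldots,m\}$.
\end{theorem}

\paragraph{Nice Ears.}
Let $G$ be factor-critical. A set $K$ is \emph{nice} if $G[K]$ is factor-critical and $V\setminus K$ is matchable. Every single vertex forms a nice set. The vertex sets of the components of $G-K$ are the \emph{pieces} of $K$.

An odd ear $P$ of $K$ with nonempty interior is \emph{nice} if $V\setminus(K\cup P^\circ)$ is matchable. Then $K\cup P^\circ$ is again nice. We say that $P$ lies \emph{in} the piece containing $P^\circ$. An \emph{access path} of a vertex $v$ in a piece $C$ is a path of even length from $K$ to $v$ that meets $K$ only in its first vertex and whose removal leaves $C$ matchable.

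We often splice parts of successive nice ears into a new ear. We write, for example, $v_0v_1Qv_3v_4v_5$, where $Q$ is a path from $v_1$ to $v_3$. In all such splicings the interior vertices left unused form paths with an even number of vertices, so the new ear is nice.

\begin{lemma}
\label{lem:ears}
Let $C$ be a piece of a nice set $K$.
\begin{enumerate}
\item Every vertex of $C$ has an access path. Hence $C$ contains a nice ear, and $G/K$ is factor-critical.
\item If $N(C)$ is split into two nonempty classes, then some nice ear in $C$ has an end in each class. In particular, if $G$ is 2-vertex-connected and $|K|\ge2$, then every vertex of $N(C)$ is an end of an open nice ear in $C$.
\item If $G$ is 2-vertex-connected and $|C|\ge4$, then $C$ contains a nice ear of length at least 5.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $r\in K$, and let $M$ consist of perfect matchings of $K\setminus\{r\}$ and of $V\setminus K$. Comparing $M$ with a perfect matching of $G-v$ gives an even $M$-alternating path from $r$ to $v$. Its part starting at the last vertex in $K$ is an access path. An access path followed by an edge to $K$ is a nice ear. An access path of $v$ also yields a perfect matching of $G/K-v$.

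(2) Add to $G[C]$ two nonadjacent vertices $z_1,z_2$, and join $z_i$ to the vertices with a neighbour in the $i$-th class. The resulting graph is connected and has even order. A perfect matching $M$ of $C$ misses $z_1$ and $z_2$, and by (1) each vertex of $C$ is missed by a matching of the same size. By Gallai's lemma these matchings are not maximum. An $M$-augmenting path runs from $z_1$ to $z_2$ and gives the ear.

(3) Take a nice ear in $C$, and suppose that it is a 3-ear $waa'w'$. One of $a,a'$, say $a$, has a neighbour in $C\setminus\{a,a'\}$. By (2), an open nice ear $R$ of $K\cup\{a,a'\}$ joins $a$ to some vertex $y$. If $y=a'$ take $waRa'w'$, and otherwise take $yRaa'w'$.
\end{proof}

\paragraph{Reduction to Reduced Graphs.}
For factor-critical graphs we will prove that $\OPT(G)\le f(G)$, where
\[ f(G)=\tfrac{21}{22}(n-1)+\tfrac{4}{11}\LP(G). \]

\begin{definition}
A 2-vertex-connected factor-critical graph is \emph{reduced} if it contains neither of the following:
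\begin{description}
\item[(R1)] a 5-cycle $Z$ such that $V\setminus V(Z)$ is matchable and some two nonadjacent vertices of $Z$ have all their neighbours on $Z$;
\item[(R2)] vertices $s,t$ such that among the components of $G-\{s,t\}$ there are two with exactly two vertices, and a third with at most two.
\end{description}
\end{definition}

\begin{lemma}
\label{lem:reduce}
If $\OPT(G)\le f(G)$ for all reduced graphs, then the same holds for all factor-critical graphs.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The blocks of a factor-critical graph are factor-critical, and $f$ is additive over blocks. So we may assume that $G$ is 2-vertex-connected. Let $x$ be an optimal LP solution.

In case (R1), the set $V(Z)$ is nice, so $G/Z$ is factor-critical. The edges of $G[V(Z)]$ have total value at least 4, so $\LP(G/Z)\le\LP(G)-4$. Hence
\[ \OPT(G)\le \OPT(G/Z)+5\le f(G)-4\cdot\tfrac{21}{22}-4\cdot\tfrac4{11}+5\le f(G). \]

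In case (R2), let $Q,R$ be the components with two vertices and let $S$ be the third one. By 2-vertex-connectivity, each of them is the interior of an $s$-$t$ path.

The graph $G-Q$ is factor-critical. Indeed, let $v\notin Q$. A perfect matching of $G-v$ either contains the edge inside $Q$, or matches $Q$ to $s$ and $t$. In the second case it contains the edge inside $R$, and we can match $R$ to $s$ and $t$ instead.

Now replace $x$ on the edges meeting $Q\cup R\cup S$ by the incidence vector of the cycle formed by the paths through $R$ and $S$. The result is feasible for $G-Q$: a cut that splits this cycle has value at least 2, and any other cut has the value of a cut of $G$. By Fact~\ref{fact:lp}, the total value drops by at least 3. Hence
\[ \OPT(G)\le\OPT(G-Q)+3\le f(G)-2\cdot\tfrac{21}{22}-3\cdot\tfrac4{11}+3=f(G). \qedhere\]
\end{proof}

\section{Upper bound for the core}
\label{sec:core}

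Throughout this section and the next, $G$ is reduced. Let $P$ be a nice ear in a piece $C$ of $K$. A nice ear of $K\cup P^\circ$ with interior inside $C$ is said to \emph{follow} $P$.

\begin{definition}
A nice 5-ear $P$ is \emph{blocked} by $Q$ if $Q$ follows $P$, has length at least 5, and has an end in $P^\circ$. A piece is \emph{terminal} if it contains no long nice ear and no blocked nice 5-ear.
\end{definition}

The goal of this section is the following bound.

\begin{lemma}
\label{lem:core}
There is a nice set $K$, partitioned into sets $K_0$ and $Y$, such that:
\begin{enumerate}
\item some spanning subgraph of $G[K_0]$, called the \emph{core}, has an ear decomposition into $\kappa$ odd ears;
\item every vertex of $Y$ has degree 2 in $G$, and both of its neighbours are in $K_0$;
\item all pieces of $K$ are terminal;
\item if $b$ is the number of pieces with at least four vertices, then
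\[ 7\kappa+2(|K_0|-1)+7|Y|\le\tfrac72(|K|-1)+b. \]
\end{enumerate}
\end{lemma}

We first study how ears can attach to a nice 5-ear $P=v_0\ldots v_5$. Contracting $K$ to a vertex $z$ turns $P$ into a \emph{pentagon} $zv_1v_2v_3v_4$. A \emph{handle} of $P$ is an open nice ear that follows $P$ and has an end in $P^\circ$. We view its ends as two distinct vertices of the pentagon. By Lemma~\ref{lem:ears}(2), if a vertex of $P^\circ$ is adjacent to a component of $C\setminus P^\circ$, then it is an end of a handle in that component.

\begin{lemma}
\label{lem:handle}
Let $C$ be a piece with no long nice ear, let $P$ be a nice 5-ear in $C$, and let $Q$ be a handle of $P$.
\begin{enumerate}
\item The ends of $Q$ are not consecutive on the pentagon. If $Q$ has length at least 5, they are $v_1,v_3$ or $v_2,v_4$.
\item If the ends of $Q$ are $v_1$ and $v_3$, then $v_2$ has degree 2 in $G$.
\end{enumerate}
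\end{lemma}

\begin{proof}
(1) If the ends are consecutive, then replacing an edge of $P$ by $Q$ gives a long nice ear. If they are $z,v_2$ or $z,v_3$ or $v_1,v_4$, then $Q$ and two edges of $P$ form a nice ear. So in these cases $Q$ has length 3.

(2) Suppose that $v_2$ has a third neighbour. Then there is a path $R$ from $v_2$ to another vertex $w\in K\cup P^\circ\cup Q^\circ$ which is either an edge outside $P$ or, by Lemma~\ref{lem:ears}(2), a nice ear of this set. In every case we find a long nice ear in $C$.
\begin{itemize}
\item If $w\in\{v_1,v_3\}$, then $R$ is not an edge, and we replace the edge $v_2w$ of $P$ by $R$.
\item If $w\in K$, we take $wRv_2v_1Qv_3v_4v_5$.
\item If $w=v_4$, we take $v_0v_1Qv_3v_2Rv_4v_5$.
\item If $w\in Q^\circ$, let $Q_0$ be the part of $Q$ of even length that ends at $w$. If its other end is $v_3$, we take $v_0v_1v_2RwQ_0v_3v_4v_5$. Otherwise we take $v_0v_1Q_0wRv_2v_3v_4v_5$. \qedhere
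\end{itemize}
\end{proof}

The next lemma lets us treat 5-ears as open. It is the only place where (R1) is used.

\begin{lemma}
\label{lem:open}
Let $|K|\ge2$, and let $C$ be a piece with no long nice ear. If $Z=uv_1v_2v_3v_4u$ is a closed nice ear in $C$, then there is an open 5-ear with the same interior that has $u$ as an end.
\end{lemma}

\begin{proof}
Suppose not. Then $u$ is the only neighbour of $v_1$ and of $v_4$ in $K$.
\begin{description}
\item[Case 1:] $v_1$ and $v_4$ are joined by a path $R$ that is an edge or a handle. Let $W=Z^\circ\cup R^\circ$. If $R$ is an edge, consider the paths $uv_4v_3v_2v_1$ and $uv_1v_4v_3v_2$. Otherwise $R=v_1aa'v_4$ by Lemma~\ref{lem:handle}(1), and we consider
\[ uv_4v_3v_2v_1,\qquad uv_1aa'v_4v_3v_2,\qquad uv_1v_2v_3v_4a'a. \]
These paths and their mirror images give every vertex of $W$ an access path from $u$ that has length 6, or has length 4 and covers $Z^\circ$. Hence no vertex of $W$ has a neighbour in $K\setminus\{u\}$.

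No component of $C\setminus W$ is adjacent to $K$ either. Otherwise Lemma~\ref{lem:ears}(2) would give a nice ear from $W$ to $K$, and one of the access paths would extend it to a long nice ear. Thus $N(C)=\{u\}$, contradicting 2-vertex-connectivity.

\item[Case 2:] There is no such $R$. If $v_1$ has a neighbour in $C\setminus Z^\circ$, then it is an end of a handle, whose other end must be $v_3$. By Lemma~\ref{lem:handle}(2), $v_2$ has degree 2. Then $v_4$ has no neighbour in $C\setminus Z^\circ$, since a handle from $v_4$ would have to end at $v_2$. So $v_2$ and $v_4$ are nonadjacent and have all their neighbours on $Z$. The situation in which $v_4$ has a neighbour in $C\setminus Z^\circ$ is symmetric. If neither vertex has one, then $v_1$ and $v_4$ are nonadjacent and have all their neighbours on $Z$.

The sets $K\setminus\{u\}$ and $V\setminus(K\cup Z^\circ)$ are matchable, so $Z$ is a cycle as in (R1). This is a contradiction. \qedhere
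\end{description}
\end{proof}

We can now show that a piece which is not terminal always allows a cheap extension of $K$.

\begin{lemma}
\label{lem:progress}
If a piece $C$ is not terminal, then it contains one of the following:
\begin{description}
\item[(a)] a sequence of at most two nice 5-ears and then a long nice ear, each following the previous one;
\item[(b)] a sequence $P,P',P''$ of nice 5-ears, each following the previous one, such that $P'$ joins $v_1$ to $v_3$ and $P''$ joins $v_1'$ to $v_3'$, and $v_2,v_2'$ have degree 2 in $G$, where $P=v_0\ldots v_5$ and $P'=v_0'\ldots v_5'$;
\item[(c)] a nice 5-ear $P$ such that some component of $C\setminus P^\circ$ with at least four vertices is a terminal piece of $K\cup P^\circ$.
\end{description}
\end{lemma}

\begin{proof}
Assume that (a) does not occur. Then $C$ has no long nice ear, so it contains a nice 5-ear $P$ blocked by some ear. Choose the two ears so that the component $D$ of $C\setminus P^\circ$ containing the blocking ear is as small as possible. We have $|D|\ge4$, so if $D$ is terminal we get (c).

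Otherwise, since $D$ has no long nice ear, it contains a nice 5-ear $P'$ of $K\cup P^\circ$ blocked by some ear $P''$. Let $S$ be the component of $D\setminus P'^\circ$ containing $P''^\circ$. As (a) does not occur, $S$ has no long nice ear, so $P''$ is a 5-ear. By Lemma~\ref{lem:handle}(1) applied in $D$, both ends of $P''$ lie in $P'^\circ$.

\begin{description}
\item[Case 1:] $P'$ has an end in $P^\circ$. By Lemma~\ref{lem:open} we may assume, without changing their interiors, that $P'$ is a handle of $P$ and $P''$ is a handle of $P'$. We apply Lemma~\ref{lem:handle} in $C$ and in $D$. After reversing $P$ or $P'$ if necessary, we get (b).

\item[Case 2:] Both ends of $P'$ lie in $K$. We show that $S$ has no neighbour in $P^\circ$. Then $P'$ is a blocked nice 5-ear of $K$, and $S$ is a component of $C\setminus P'^\circ$ smaller than $D$. This contradicts the choice of $P$.

Start with $W=P''^\circ$. As long as possible, add to $W$ the interior of a nice ear of $K\cup P^\circ\cup P'^\circ\cup W$ that lies in $S$ and has both ends in $P'^\circ\cup W$. The graph obtained from $G[P'^\circ\cup W]$ by contracting $P'^\circ$ is factor-critical. By Lemma~\ref{lem:ears}(1), each $v\in W$ is reached from $P'^\circ$ by an even path through $W$ whose removal leaves $W$ matchable. Preceding this path by an even part of $P'$ gives an access path of $v$ in $D$. It starts in $K$ and has length at least 4.

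Suppose that $W\ne S$. By Lemma~\ref{lem:ears}(2), some open nice ear in $S\setminus W$ has an end $v\in W$. Its other end lies in $K\cup P^\circ$ by the maximality of $W$. With the access path of $v$ it forms a long nice ear in $D$, which is impossible. So $W=S$.

Finally, suppose that $v\in S$ has a neighbour $w\in P^\circ$. The access path of $v$, the edge $vw$, and the even part of $P$ from $w$ to $K$ form a long nice ear in $C$. This is again impossible. \qedhere
\end{description}
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:core})]
Start with $K=K_0$ a single vertex and $Y=\emptyset$. While some piece is not terminal, apply Lemma~\ref{lem:progress} to it and add the interiors of the resulting ears to $K$. In cases (a) and (c) these ears are added to the core. In case (b) we put $v_2$ and $v_2'$ into $Y$. The other ten new vertices form the interior of an 11-ear, which we add to the core. It is obtained from $P$ by replacing $v_1v_2v_3$ with $P'$, and then $v_1'v_2'v_3'$ with $P''$. Vertices of $Y$ have no neighbours outside $K$, so no later ear ends in $Y$. Properties 1--3 follow.

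We check property 4 for each step separately. A core ear with $2j$ interior vertices adds $7+4j$ to the left-hand side and $7j$ to $\frac72(|K|-1)$. So a 5-ear has a deficit of 1, and a long ear has a surplus of at least 2. This settles steps of type (a). A step of type (b) adds $7+20+14=41$ to the left-hand side and $42$ to the right-hand side.

A step of type (c) has a deficit of 1, but it creates a terminal piece with at least four vertices. Being terminal depends only on the piece and the edges meeting it, so this piece is never changed afterwards. Hence there are at most $b$ steps of type (c).
\end{proof}

\section{Upper bound for the rest of the graph}
\label{sec:rest}

Fix $K,K_0,Y,\kappa$ and $b$ as in Lemma~\ref{lem:core}. The vertices outside the core have to be attached to it. We attach them in a way that also connects many core vertices to each other.

\begin{lemma}
\label{lem:rest}
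There are edge sets $F\subseteq H$ and integers $k,\rho$ such that:
\begin{enumerate}
\item $|H|=|V\setminus K_0|+k$, and $(V,H)$ becomes 2-edge-connected when $K_0$ is contracted;
\item all vertices outside $K_0$ have even degree in $F$, and the graph $(K_0\cup V(F),F)$ has at most $|K_0|-\rho$ components, each of which meets $K_0$;
\item $11k-4\rho\le\frac72|V\setminus K|+7|Y|-3b+4\Delta$.
\end{enumerate}
\end{lemma}

We postpone the proof and first combine this bound with the bound on the core. This also explains the coefficients.

\begin{corollary}
\label{cor:reduced}
For every reduced graph, $\OPT(G)\le f(G)$.
\end{corollary}

\begin{proof}
The core together with $H$ is a solution with $n-1+k_1$ edges, where $k_1=\kappa+k$.

For a second solution, discard the core edges. Add to $F$ at most $|K_0|-1-\rho$ of them to make it connected. All vertices of odd degree now lie in $K_0$. By Theorem~\ref{thm:frank}, adding at most $\frac12(|K_0|-1)$ further core edges makes all degrees even. The result is a connected Eulerian multigraph containing $K_0$. Adding $H\setminus F$ therefore gives a solution, with at most $n-1+k_2$ edges, where $k_2=\frac12(|K_0|-1)+k-\rho$.

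By Lemmas~\ref{lem:core} and~\ref{lem:rest},
\[ 7k_1+4k_2=7\kappa+2(|K_0|-1)+11k-4\rho\le\tfrac72(n-1)+4\Delta. \]
So the better solution has at most $\frac{29}{22}(n-1)+\frac4{11}\Delta=f(G)$ edges.
\end{proof}

To prove Lemma~\ref{lem:rest} we need to know what terminal pieces look like.

\begin{definition}
A \emph{routing} of a set $Z$ with \emph{excess} $c$ is a set of $|Z|+c$ edges, each meeting $Z$, that forms a 2-edge-connected spanning multigraph once $V\setminus Z$ is contracted. It \emph{links} two distinct vertices $w,w'\in N(Z)$ if it contains a $w$-$w'$ path with interior in $Z$. A piece with six vertices is \emph{flexible} if the pairs linked by its routings of excess 2 form a connected graph on its set of neighbours.
\end{definition}

\begin{definition}
A piece $C$ is a \emph{comb} if it has a perfect matching $M$, with each $e\in M$ oriented from a \emph{tail} $y_e$ to a \emph{head} $u_e$, such that:
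\begin{enumerate}
\item every tail has a neighbour in $K$;
\item if $y_e$ has a neighbour in $C\setminus e$, then $e$ has exactly one neighbour in $C\setminus e$, and this vertex is adjacent to both $y_e$ and $u_e$. We call such an edge $e$ \emph{exceptional}.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:structure}
Every terminal piece $C$ is a comb, or has four vertices, or has six vertices and is flexible.
\end{lemma}

\begin{proof}
A piece with two vertices is the interior of a nice 3-ear, and so it is a comb.

Let $|C|=6$, and suppose that $C$ is not flexible. Split $N(C)$ into two nonempty classes with no linked pair between them, and take a nice ear with an end in each class. If it were a 5-ear, then together with a 3-ear through the other two vertices it would form a routing of excess 2 linking the classes. So every such ear is a 3-ear. Let $waa'w'$ be one of them.

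The other four vertices do not form one component, since otherwise Lemma~\ref{lem:ears}(3) would again give such a routing. So they form two components $Q_1,Q_2$ of size two. Neither is the interior of an ear from $a$ to $a'$, as this would give a 5-ear between the classes. Hence, if $Q_i$ is adjacent to $a$ or to $a'$, it is the interior of a 3-ear from that vertex to $K$. If one $Q_i$ were adjacent to $a$ and the other to $a'$, we would get a nice 7-ear. So both are adjacent to just one of these vertices, say $a$. Then $C$ is a comb, in which $a'$ is the tail of $aa'$ and the tail of $Q_i$ is the vertex next to $K$ on its 3-ear.

From now on let $|C|\ge8$. Since $C$ is terminal, all handles have length 3.

\medskip\noindent
\textbf{Step 1: no handle of a nice 5-ear $P$ has both ends in $P^\circ$.} Suppose that $Q=saa't$ is such a handle. We make two observations.

First, $Q^\circ$ is a component of $C\setminus P^\circ$. Otherwise an open nice ear $R$ following $Q$ joins, say, $a$ to some vertex $w$. Then $saRa't$ (if $w=a'$) or $wRaa't$ (if $w\ne a'$) blocks $P$.

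Second, every handle $R$ in another component has the same ends as $Q$. Both handles span diagonals of the pentagon, whose vertices we index modulo 5. Two different diagonals cross or share an end.
\begin{itemize}
\item If the diagonals are $\{i,i+2\}$ and $\{i+1,i+3\}$, delete the pentagon edges $\{i,i+1\}$ and $\{i+2,i+3\}$ and add the two handles. This gives a nice 9-ear.
\item If they are $\{i,i+2\}$ and $\{i,i+3\}$, delete the edge $\{i+2,i+3\}$ and add the two handles. This gives two 5-cycles that meet only in $i$. As $i$ is an end of $Q$, we have $i\ne z$. So the cycle through $z$ is a nice 5-ear blocked by the other cycle.
\end{itemize}
Both outcomes are impossible in a terminal piece.

Since $|C|\ge8$, the set $C\setminus P^\circ$ has another component. It contains a handle $R$, whose ends are $s$ and $t$. Now $N(Q^\circ)=\{s,t\}$. Indeed, a further neighbour $w$ of, say, $a$ would give a handle $waa't$, contradicting the second observation applied to $R$. Likewise $N(R^\circ)=\{s,t\}$.

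If $s,t$ are $v_1,v_3$ or $v_2,v_4$, then the vertex between them has degree 2 by Lemma~\ref{lem:handle}(2). If they are $v_1,v_4$, then $v_1v_2v_3v_4$ is a handle of the nice 5-ear $v_0v_1Qv_4v_5$, and what we just proved gives $N(\{v_2,v_3\})=\{s,t\}$. In both cases $G$ contains (R2), a contradiction.

\medskip\noindent
\textbf{Step 2: in every nice 5-ear $P$, the edge $v_1v_2$ with tail $v_1$ satisfies both conditions on a comb.} The same then holds for $v_4v_3$ with tail $v_4$. The first condition is clear. By Step~1 and Lemma~\ref{lem:handle}(1), every handle joins $K$ to $v_2$ or to $v_3$. So $v_1$ and $v_4$ have no neighbours in $C\setminus P^\circ$, and at least one of $v_2,v_3$ has one.

Suppose that $v_2$ has such a neighbour, and let $R$ be a handle from $w\in K$ to $v_2$. Then $v_1v_3$ and $v_1v_4$ are not edges, because $wRv_2v_1v_3v_4v_5$ and $wRv_2v_3v_4v_1v_0$ would be nice 7-ears. Symmetrically, if $v_3$ has a neighbour in $C\setminus P^\circ$, then $v_4v_2$ and $v_4v_1$ are not edges.

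It follows that $v_1v_4$ is never an edge. If $v_1v_3$ is an edge, then $v_2$ has no neighbour in $C\setminus P^\circ$. Hence $v_3$ has one, and $v_2v_4$ is not an edge. So $v_3$ is the only neighbour of $\{v_1,v_2\}$ in $C$, as required.

\medskip\noindent
\textbf{Step 3: the matching.} Add successive nice 5-ears $P_1,P_2,\ldots$ in $C$, each with both ends in $K$, for as long as possible. Each of them is also a nice ear of $K$. No subsequent nice ear joins two different interiors $P_i^\circ$, since even parts of the two ears would extend it to a long nice ear.

Every remaining component has two vertices. Otherwise, by Lemma~\ref{lem:ears}(3), it contains a nice ear of length at least 5. This ear would be a long nice ear of $K$, or extend the sequence, or block some $P_i$.

Each remaining component is adjacent to some $P_i^\circ$, so it is the interior of a handle of $P_i$. This handle and two edges of $P_i$ form a nice 5-ear. Let $M$ consist of the edges $v_1v_2$ and $v_3v_4$ of all the ears $P_i$, together with the edges inside the remaining components. Every edge of $M$ occurs as $v_1v_2$ or $v_3v_4$ in some nice 5-ear, so $C$ is a comb by Step~2.
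\end{proof}

We now partition $V\setminus K_0$ into \emph{items}, \emph{stems} and the interiors of some \emph{loose} 5-ears of $K_0$. Each item $Z$ comes with routings of one fixed excess. It also comes with a set of \emph{links}, which are pairs linked by these routings. The links will form a connected graph on $N(Z)$, and each link will have an end in $K_0$. Recall that no piece has a neighbour in $Y$.

\begin{itemize}
\item A vertex of $Y$ is an item. Its two edges form a routing of excess 1, which links its two neighbours.
\item A piece with four vertices is the interior of a loose 5-ear, by Lemma~\ref{lem:ears}(3).
\item A flexible piece with six vertices is an item of excess 2. It has a routing by Lemma~\ref{lem:ears}(3).
\item Every other piece is a comb, and we split it as follows.
\end{itemize}

Let $\Gamma$ be the graph on $M$ in which $e$ and $e'$ are adjacent if their heads are adjacent. The unique neighbour of an exceptional edge $e$ is a head. Indeed, if it were a tail, its own matching edge would be exceptional and yet have two neighbours, $y_e$ and $u_e$. So two edges of $M$ are joined by an edge of $G$ exactly when they are adjacent in $\Gamma$. In particular, $\Gamma$ is connected and exceptional edges have degree 1 in it. Each edge $ee'$ of $\Gamma$ yields a 5-ear of $K_0$ with interior path $y_eu_eu_{e'}y_{e'}$.

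Take the set $A$ from Theorem~\ref{thm:matching}(3). Its elements are the stems. Perfect matchings of the even components of $\Gamma-A$ give loose 5-ears. Each odd component, viewed as a set of vertices of $G$, is an item. By Hall's theorem, we can assign to each stem its own adjacent item, which we call \emph{private}. Stems have degree at least 2 in $\Gamma$, so they are not exceptional. Hence all neighbours of an item are in $K_0$ or are heads of stems.

Let $Z$ be an item consisting of $q$ edges of $M$. To route it, pick one of these edges $e$, cover the others by 5-ears using a perfect matching in $\Gamma$, and add a 3-ear through $e$. The excess is $\frac{q+1}2$. We use two kinds of links, both starting at a neighbour $w\in K_0$ of $y_e$.
\begin{itemize}
\item If $w'\notin Z$ is a neighbour of $u_e$, the 3-ear $wy_eu_ew'$ links $w$ and $w'$.
\item Let $e'$ be adjacent to $e$ in the same odd component, and let $w'\in K_0$ be a neighbour of $y_{e'}$. Use the 3-ear $wy_eu_eu_{e'}$, and let the 5-ear through $e'$ contain the edge $y_{e'}w'$. This links $w$ and $w'$.
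\end{itemize}
If $q=1$, then $u_e$ has a neighbour outside $Z$, and the links of the first kind connect $N(Z)$. If $q>1$, the links of the second kind connect all neighbours of tails in $K_0$, and those of the first kind attach the rest of $N(Z)$.

Different items are disjoint and nonadjacent. This is what allows us to charge to $\Delta$, as in~\cite{sv}.

\begin{lemma}
\label{lem:forest}
One can choose one link for each of all but at most $\Delta$ items so that the chosen links form a forest.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rado} it suffices to show that $|I|-r(I)\le\Delta$ for every set $I$ of items. Let $U$ be the union of these items, and let $x$ be an optimal LP solution. By Fact~\ref{fact:lp}, the edges meeting $U$ have total value at least $|U|+|I|$.

Each item $Z$ is connected, and its links connect $N(Z)$. So the edges meeting $U$ form a spanning subgraph with $n-|U|-r(I)$ components. The edges between these components do not meet $U$, and have total value at least $n-|U|-r(I)-1$. Adding the two bounds gives $\LP(G)\ge n-1+|I|-r(I)$.
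\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:rest})]
Let there be $m$ items and $s$ stems, and choose links by Lemma~\ref{lem:forest}. While the head of some stem is not an end of a chosen link, we \emph{repair} this stem. That is, we discard the link of its private item, if there is one, and choose for this item a link ending at that head. A link chosen in a repair is never discarded, so each stem is repaired at most once.

Let $s_0$ be the number of repairs, and let $\Phi$ be the set of surviving original links. Then $\Phi$ is a forest with at least $m-\Delta-s_0$ edges. It avoids the heads of repaired stems, so the number $h$ of heads it meets is at most $s-s_0$. Put
\[ \rho=|\Phi|-h\ge m-s-\Delta. \]

The set $H$ consists of the following edges:
\begin{itemize}
\item the loose 5-ears;
\item for each stem $e$, a \emph{stem path} $wy_eu_e$ with $w\in K_0$;
\item for each item, a routing, which realizes the chosen link if the item has one.
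\end{itemize}
The head of each stem is joined to $K_0$ by its stem path and by the path of a link, and these are edge-disjoint. All routings attach to $K_0$ and to heads of stems. So property~1 holds, with $k$ equal to the total excess of the items plus the number of loose 5-ears.

Let $F$ consist of the paths of all chosen links, together with the stem path of every head that is an end of an odd number of them. All vertices outside $K_0$ have even degree in $F$. The forest $\Phi$ has $|K_0|+h-|\Phi|$ components on $K_0$ and the heads it meets. Every path in $F$ has an end in $K_0$, so property~2 follows.

It remains to bound $11k-4(m-s)$, which we do for each part separately. A vertex of $Y$ contributes $11-4=7$. A piece with four vertices contributes $11=14-3$. A flexible piece contributes $22-4=21-3$.

Now consider a comb with $2j$ vertices whose graph $\Gamma$ has matching number $\nu$. Its items outnumber its stems by $j-2\nu$. Its contribution to $k$ is half of the sum of $j-|A|$ and the number of its items, which equals $j-\nu$. So the comb contributes
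\[ 11(j-\nu)-4(j-2\nu)=7j-3\nu, \]
and $\nu\ge1$ if $j\ge2$. Thus every piece $C$ contributes at most $\frac72|C|$, and at most $\frac72|C|-3$ if $|C|\ge4$. Together with $\rho\ge m-s-\Delta$, this gives property~3.
\end{proof}

\section{Application to 2ECSS}
\label{sec:appl}

Corollary~\ref{cor:reduced} and Lemma~\ref{lem:reduce} show that $\OPT(G)\le f(G)$ for every factor-critical graph. The general case follows by subdividing the even ears, a device also used in~\cite{css}.

\begin{theorem}
\label{thm:main}
Every connected graph satisfies $\OPT(G)\le\frac{29}{22}\LP(G)$, and a solution within this bound can be found in polynomial time. In particular, the integrality gap of 2ECSS is at most $\frac{29}{22}$.
\end{theorem}

\begin{proof}
We treat the blocks separately. For a single edge we have $\OPT=\LP=2$, so assume that $G$ is 2-vertex-connected. Take the ear decomposition from Theorem~\ref{thm:frank}, and subdivide one edge in each of its $\varphi$ even ears. The resulting graph $G'$ is factor-critical and has $n+\varphi$ vertices.

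Let $x$ be optimal for $G$, so that $x_e\le2$ for all $e$. Give both halves of each subdivided edge $e$ the value $\max(1,x_e)$. This is feasible for $G'$, and hence $\LP(G')\le\LP(G)+2\varphi$.

Conversely, suppose that a solution for $G'$ uses the two halves of $e$ with multiplicities $p$ and $q$. Then $p+q\ge2$. Replacing them by $\min(p,q)$ copies of $e$ preserves 2-edge-connectivity and saves at least one edge. Therefore
\begin{align*}
\OPT(G)&\le f(G')-\varphi\le\tfrac{21}{22}(n-1+\varphi)+\tfrac4{11}\bigl(\LP(G)+2\varphi\bigr)-\varphi\\
&\le\tfrac{21}{22}\LP(G)+\tfrac4{11}\LP(G)=\tfrac{29}{22}\LP(G).
\end{align*}

We turn to the running time. Nice ears of bounded length and the configurations (R1) and (R2) are found by enumeration and matching computations. To find a long nice ear in a piece $C$, enumerate its first vertices $v_0,\ldots,v_6$, and let $z$ be the vertex obtained by contracting $K$. The ear can be completed exactly when both $C\setminus\{v_1,\ldots,v_6\}$ and $(C\setminus\{v_1,\ldots,v_5\})\cup\{z\}$ are matchable in $G/K$. In that case, the symmetric difference of the two matchings contains the rest of the ear.

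This lets us test whether a piece is terminal and find the structures in Lemma~\ref{lem:progress}. The remaining steps are Gallai-Edmonds decompositions, one matroid intersection per reduced graph, and the computation of $T$-joins. All of them take polynomial time.
\end{proof}

\begin{remark}
Two configurations determine the constant. The first is a piece with two vertices. The second is a pair of 5-ears followed by a 7-ear, in case (a) of Lemma~\ref{lem:progress}. Our inequalities are tight for both, so a different weighting of the two solutions in Corollary~\ref{cor:reduced} does not by itself give a better bound.
\end{remark}

\end{document}
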